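\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Rn}{\mathcal{R}_n}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of moderate deviations for the self-normalized random walk in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Peretz's moderate deviation bounds for the self-normalized random walk in random scenery on the $d$-ary tree and on $\Z^d$. Both upper bounds follow from one union bound over subsets of the range, without regeneration times or estimates on level sets and self-intersections. On the tree, the proof also lowers the moment assumption in the lower bound from six to four, and identifies the exact rate for $d\geq 9$.
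\newline
\newline
\emph{Keywords and phrases.} Random walk in random scenery; Self-normalization; Moderate deviations; Occupation times
\newline
MSC 2020 \emph{subject classifications.} Primary 60F10; Secondary 60G50, 60K37.
\end{abstract}

\section{Introduction}
Consider a simple random walk $\{S_m: m\geq 0\}$ on an infinite graph $G$ with vertex set $V$. We write $P_x$ and $E_x$ for probability and expectation when $S_0=x$, and drop the subscript when $x$ is the root $o$. Attach to the vertices i.i.d.\ copies $\{\xi(v):v\in V\}$ of a random variable $\xi$, independent of the walk, with law $\prob$ and expectation $\E$. Throughout, $\E\xi=0$ and $0<\E\xi^2<\infty$. With the local times $\ell_n(v)=\sum_{m=0}^n\1\{S_m=v\}$, put
\begin{align*}
T_n=\sum_{v\in V}\ell_n(v)\xi(v),\qquad V_n^2=\sum_{v\in V}\ell_n(v)\xi^2(v),\qquad L_{n,2}^2=\sum_{v\in V}\ell_n^2(v).
\end{align*}
The process $T_n$ is the random walk in random scenery of Kesten and Spitzer \cite{KS} and Borodin \cite{Borodin}. We study the upper tail of its self-normalized version
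\begin{align*}
W_n=\frac{T_n\sqrt n}{V_nL_{n,2}},
\end{align*}
which we set to zero when $V_n=0$.

For i.i.d.\ sums, Shao \cite{Shao} showed that self-normalization removes the need for exponential moments in moderate deviation theory. The situation for $W_n$ is less favorable, because the walk can return many times to a few large scenery values. On $\Z^d$, $d\geq4$, Feng, Shao and Zeitouni \cite{FSZ} obtained Gaussian tail asymptotics for sceneries with stretched exponential tails. They also showed that with polynomial tails the speed $y_n^2$ for the event $\{W_n\geq y_n\}$ is lost once $y_n^2\gg\log n$. (Here $a_n\ll b_n$ means $a_n/b_n\to0$.) Peretz \cite{Peretz} proved an upper bound of the matching order on $\Z^d$, and showed that on the $d$-ary tree the speed $y_n^2$ survives for all $1\ll y_n\ll n^{1/6}$.

The proofs in \cite{Peretz} rest on concentration inequalities for the level sets of $\ell_n$ and for self-intersection local times. On the tree these are derived from the regeneration structure of the walk, and on the lattice from results of Asselah, Castell and Schapira \cite{Asselah,AC5,AS}. The lower bound also uses a theorem of Nagaev \cite{Nagaev}.

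The purpose of this paper is to prove the theorems of \cite{Peretz} without these tools. As in \cite{Shao,Peretz}, we truncate the sum and control the discarded terms by the Cauchy--Schwarz inequality. The difference is that we truncate the product $\ell_n(v)\xi(v)$ rather than its two factors. This leaves a single exceptional set $A$, and we sum over its possible values. Each vertex of $A$ gains a factor of order $n$, from the time of its first visit, and loses a factor of order $n^{4/3}$, from the scenery. The sum is therefore a convergent geometric series. The lower bound is a change of measure in the manner of Cram\'er, with a bounded density at each vertex. The only estimates we quote are Bernstein's inequality and the bound $Cm^{-d/2}$ on the $m$-step transition probabilities of $\Z^d$.

\section{Main results}
For $d\geq2$, let $\mathbb T_d$ be the tree with root $o$ in which every vertex has $d$ children. Define
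\begin{align*}
\rho=\frac{2\sqrt d}{d+1}<1\qquad\text{and}\qquad c_d=\min\{1,\,2\log(1/\rho)\}.
\end{align*}
The constants $c_d$ are positive and increase to $1$. In fact $c_d=1$ for $d\geq9$, since then $\rho^{-2}\geq 25/9>e$.

\begin{theorem}\label{tree}
Let $G=\mathbb T_d$ with $d\geq2$. If $\E\xi^4<\infty$ and $1\ll y_n\ll n^{1/6}$, then
\begin{align}
\limsup_{n\to\infty}y_n^{-2}\log\prob\otimes P(W_n\geq y_n)&\leq-\frac{c_d}{2},\label{upper}\\
\liminf_{n\to\infty}y_n^{-2}\log\prob\otimes P(W_n\geq y_n)&\geq-\frac12.\label{lower}
\end{align}
\end{theorem}

\begin{theorem}\label{lattice}
Let $G=\Z^d$ with $d\geq3$. If $\E\xi^4<\infty$ and $(\log n)^{1/2}\ll y_n\ll n^{1/6}$, then
\begin{align*}
\limsup_{n\to\infty}y_n^{-2d/(d+2)}(\log n)^{-2/(d+2)}\log\prob\otimes P(W_n\geq y_n)<0.
\end{align*}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{Peretz}. There, \eqref{lower} is proved under $\E\xi^6<\infty$, and the constant in \eqref{upper} is only shown to tend to $1$. Here the two bounds coincide for $d\geq9$. We do not claim that $c_d$ is optimal for $d\leq8$.
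\end{remark}

Section \ref{time} contains the two facts about the walk that we need. In Section \ref{upper-section} we prove a tail estimate valid on both graphs and deduce \eqref{upper}. Section \ref{lower-section} proves \eqref{lower}, and Section \ref{lattice-section} obtains Theorem \ref{lattice} by choosing other parameters in the same tail estimate.

From now on $G$ is one of the graphs in the two theorems, $\E\xi^4<\infty$ and $1\ll y_n\ll n^{1/6}$. Since $W_n$ is invariant under scaling of the scenery, we take $\E\xi^2=1$.

\section{Local time for $\mathbb T_d$ and $\Z^d$}\label{time}
For $F\subset V$ and $n\leq\infty$, write $\ell_n(F)=\sum_{v\in F}\ell_n(v)$. Given $\lambda,K>0$ and $k\in\N$, we call the triple $(\lambda,k,K)$ \emph{admissible} if
\begin{align}\label{adm}
E_x\,e^{\lambda\ell_\infty(F)}\leq K|F|\qquad\text{whenever } x\in F\subset V\text{ and }|F|\leq k.
\end{align}

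\subsection{Fixed sets}
The first part of the next lemma comes from the classical spectral radius bound for trees, which goes back to Kesten \cite{Kesten}. The second part is a form of the localization lemma of Asselah and Castell \cite[Lemma 1.2]{ACnote}, which we prove by Khas'minskii's moment argument.

\begin{lemma}\label{fixed}
\leavevmode
\begin{enumerate}
\item On $\mathbb T_d$, for each $0<\lambda<\log(1/\rho)$ there is $K$ such that $(\lambda,k,K)$ is admissible for all $k$.
\item On $\Z^d$, there is $\kappa>0$ such that $(\kappa k^{-2/d},k,2)$ is admissible for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the tree, let $|v|$ be the distance from $v$ to $o$ and let $f(v)=d^{-|v|/2}$. Then $E_vf(S_1)=\rho f(v)$ for $v\neq o$, and $E_of(S_1)=d^{-1/2}\leq\rho f(o)$. Hence $P_x(S_m=z)\leq\rho^mf(x)/f(z)$, which is at most $\rho^m$ if $|z|\leq|x|$. By reversibility, $P_x(S_m=z)\leq2\rho^m$ for all $x$ and $z$. In particular, the walk started at $x\in F$ almost surely has a last visit to $F$. If this occurs at time $m$, then $\ell_\infty(F)\leq m+1$. Thus
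\begin{align*}
E_x\,e^{\lambda\ell_\infty(F)}\leq\sum_{m\geq0}e^{\lambda(m+1)}P_x(S_m\in F)\leq\frac{2e^\lambda}{1-\rho e^\lambda}\,|F|.
\end{align*}

On the lattice, $P_x(S_m=z)\leq Cm^{-d/2}$ for all $x,z$ and $m\geq1$, see \cite[Chapter 2]{LL}. So for $|F|\leq k$ and every $x\in\Z^d$,
\begin{align*}
E_x\ell_\infty(F)\leq1+\sum_{m\geq1}\min\{1,Ckm^{-d/2}\}\leq C'k^{2/d},
\end{align*}
where $C'$ depends only on $d$. By the Markov property, for $r\in\N$,
\begin{align*}
E_x[\ell_\infty(F)^r]\leq r!\sum_{m_1\leq\dots\leq m_r}P_x(S_{m_1},\dots,S_{m_r}\in F)\leq r!\,(C'k^{2/d})^r.
\end{align*}
Summing the exponential series gives the claim with $\kappa=1/(2C')$.
\end{proof}

\subsection{Subsets of the range}
We now pass from fixed sets to subsets of the range $\Rn=\{S_0,\dots,S_n\}$. Union bounds over frequently visited sets are familiar on $\Z^d$ \cite{ACnote,AS}, where one lists the possible positions of their points. The tree has too many positions for this, so we list the times of first visit instead.

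\begin{lemma}\label{range}
If $(\lambda,k,K)$ is admissible, then for $0\leq j\leq k$,
\begin{align*}
E\sum_{F\subset\Rn,\ |F|=j}e^{\lambda\ell_n(F)}\leq\big(K(n+1)\big)^j.
\end{align*}
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For deterministic times $0\leq t_1<\dots<t_j\leq n$, set $t_{j+1}=n+1$, and let $N_i$ be the number of visits to $\{S_{t_1},\dots,S_{t_i}\}$ during $[t_i,t_{i+1})$. This set contains $S_{t_i}$, has at most $i$ points, and is known at time $t_i$, as are $N_1,\dots,N_{i-1}$. Using the Markov property and \eqref{adm} at the times $t_j,\dots,t_1$ in turn, we get
\begin{align*}
E\,e^{\lambda(N_1+\dots+N_j)}\leq\prod_{i=1}^j(Ki)=K^jj!.
\end{align*}
A set $F\subset\Rn$ of size $j$ is determined by the path and the times $t_1<\dots<t_j$ at which its points are first visited. For these times, $\ell_n(F)=N_1+\dots+N_j$. Summing over all choices of times bounds the expectation in the lemma by $\binom{n+1}{j}K^jj!\leq(K(n+1))^j$.
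\end{proof}

Define the event
\begin{align*}
\Omega_n=\Big\{\max_{v\in V}\ell_n(v)\leq y_nn^{1/6}\Big\}.
\end{align*}
The two lemmas with $j=k=1$ and Markov's inequality give $P(\Omega_n^c)\leq Cn\exp(-cy_nn^{1/6})$ for some constants $C,c>0$. Since $1\ll y_n\ll n^{1/6}$ and $\sum_v\ell_n(v)=n+1$, for large $n$ we have
\begin{align}\label{typical}
P(\Omega_n^c)\leq e^{-y_n^2},\qquad\text{and}\qquad n\leq L_{n,2}^2\leq n^{4/3}\quad\text{on }\Omega_n.
\end{align}

\section{Proof of the upper bound \eqref{upper}}\label{upper-section}
The following estimate gives the upper bound on both graphs.

\begin{lemma}\label{tail}
Fix $\delta\in(0,1)$ and $K>0$. For all large $n$, and every admissible triple $(\lambda,k,K)$ with $\lambda\leq1/2$,
\begin{align*}
\prob\otimes P(W_n\geq y_n)\leq4\exp(-\delta^2\lambda y_n^2)+n^{-k/4}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of \eqref{upper}]
Fix $0<\lambda<c_d/2$. By Lemma \ref{fixed}, we can apply Lemma \ref{tail} with $k=n$. The left side of \eqref{upper} is therefore at most $-\delta^2\lambda$. Let $\delta\uparrow1$ and $\lambda\uparrow c_d/2$.
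\end{proof}

To prove the lemma we use the one-sided Bernstein inequality \cite[Theorem 2.9 and (2.10)]{BLM}. If finitely many independent variables $X_v$ satisfy $X_v\leq b$ and $\sum_v\E X_v^2\leq s^2$, with $b\geq0$ and $s>0$, then
\begin{align}\label{bernstein}
\prob\Big(\sum_v(X_v-\E X_v)\geq t\Big)\leq\exp\Big(-\frac{t^2}{2s^2+bt}\Big),\qquad t>0.
\end{align}

\begin{proof}[Proof of Lemma \ref{tail}]
Abbreviate $y=y_n$, $\ell=\ell_n$, $L=L_{n,2}$, and put $\theta=\delta^2\lambda$ and $b=n^{1/3}/\lambda$. Define
\begin{align*}
A&=\{v\in\Rn:\ell(v)\xi(v)>b\}, & \bar\xi(v)&=\xi(v)\1\{v\notin A\},\\
\bar T&=\sum_{v\in\Rn}\ell(v)\bar\xi(v), & \bar V^2&=\sum_{v\in\Rn}\ell(v)\bar\xi^2(v).
\end{align*}
In the first two steps we fix a path in $\Omega_n$. The variables $\bar\xi(v)$ are then independent, with $\E\bar\xi(v)\leq0$ and $\E\bar\xi^2(v)\leq1$. How large $n$ must be will never depend on the path, on $\lambda$ or on $k$.

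\medskip
\noindent\emph{Step 1: removing the denominator.} Since $b/\ell(v)\geq n^{1/6}/y\to\infty$, we have $\E\bar\xi^2(v)\to1$ uniformly in $v\in\Rn$. So $\E\bar V^2\geq(1+\delta)n/2$ for large $n$. Apply \eqref{bernstein} to the variables $-\ell(v)\bar\xi^2(v)$, which are bounded above by $0$. As $L^2\leq n^{4/3}$, this yields
\begin{align}\label{denominator}
\prob(\bar V^2\leq\delta n)\leq\exp\Big(-\frac{(1-\delta)^2n^{2/3}}{8\,\E\xi^4}\Big)\leq e^{-y^2}.
\end{align}
When $\bar V>0$, two applications of the Cauchy--Schwarz inequality give
\begin{align*}
T_n\leq\bar T+\sqrt{\ell(A)}\,\sqrt{V_n^2-\bar V^2}\leq V_n\sqrt{\bar T_+^2/\bar V^2+\ell(A)},
\end{align*}
where $\bar T_+=\max\{\bar T,0\}$. Since $L^2\geq n$, it follows that
\begin{align}\label{inclusion}
\{W_n\geq y,\ \bar V^2>\delta n\}\subset B:=\big\{\bar T_+^2\geq\delta L^2(y^2-\ell(A))\big\}.
\end{align}

\medskip
\noindent\emph{Step 2: one value of $A$.} We claim that for every $F\subset\Rn$,
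\begin{align}\label{oneset}
\prob(B\cap\{A=F\})\leq e^{-\theta y^2}w(F),\qquad\text{where}\quad w(F)=e^{\theta\ell(F)}\,\prob(F\subset A).
\end{align}
This is clear if $\ell(F)\geq y^2$. Otherwise let $u=\sqrt{\delta(y^2-\ell(F))}\in(0,y]$. On $B\cap\{A=F\}$, both $F\subset A$ and $\sum_{v\notin F}\ell(v)\bar\xi(v)\geq uL$ occur. These two events involve disjoint sets of vertices, so they are independent. By \eqref{bernstein} with $s=L$, for large $n$ the second has probability at most
\begin{align*}
\exp\Big(-\frac{u^2}{2+bu/L}\Big)\leq\exp\Big(-\frac{\lambda u^2}{2\lambda+yn^{-1/6}}\Big)\leq e^{-\delta\lambda u^2}=e^{-\theta(y^2-\ell(F))},
\end{align*}
because $2\lambda\leq1$ and $yn^{-1/6}\to0$. This proves \eqref{oneset}.

\medskip
\noindent\emph{Step 3: summing over the values of $A$.} For any path and any $v\in\Rn$, Markov's inequality gives
\begin{align*}
\prob(v\in A)\leq\E\xi^4\,(\lambda\ell(v))^4\,n^{-4/3}\leq Cn^{-4/3}e^{(1-\delta^2)\lambda\ell(v)},
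\end{align*}
where $C$ depends only on $\delta$ and $\E\xi^4$. By independence, $w(F)\leq(Cn^{-4/3})^{|F|}e^{\lambda\ell(F)}$. Lemma \ref{range} now shows that for large $n$ and all $0\leq j\leq k$,
\begin{align}\label{geometric}
E\sum_{F\subset\Rn,\ |F|=j}w(F)\leq\big(CK(n+1)n^{-4/3}\big)^j\leq n^{-j/4}.
\end{align}
Summing \eqref{oneset} over the sets with $|F|<k$, we obtain
\begin{align*}
\prob\otimes P\big(\Omega_n\cap B\cap\{|A|<k\}\big)\leq e^{-\theta y^2}\sum_{j\geq0}n^{-j/4}\leq2e^{-\theta y^2}.
\end{align*}
If $|A|\geq k$, then $A$ contains a set $F$ of size $k$. Since $\prob(F\subset A)\leq w(F)$, the case $j=k$ of \eqref{geometric} gives $\prob\otimes P(|A|\geq k)\leq n^{-k/4}$. Together with \eqref{typical}, \eqref{denominator} and \eqref{inclusion}, these two bounds show that
\begin{align*}
\prob\otimes P(W_n\geq y)\leq2e^{-y^2}+2e^{-\theta y^2}+n^{-k/4}.
\end{align*}
The lemma follows because $\theta\leq1$.
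\end{proof}

\section{Proof of the lower bound \eqref{lower}}\label{lower-section}
We keep the abbreviations $y,\ell,L$. Fix $\beta>1$ and $r\in(1,\sqrt\beta)$. Truncating $r\xi$ at a high level and centering it, we find a bounded function $g$ with
\begin{align*}
\E g(\xi)=0,\qquad\mu:=\E[\xi g(\xi)]>1,\qquad\gamma:=\E g^2(\xi)<\beta.
\end{align*}
Fix a path in $\Omega_n$. All estimates below are uniform over such paths. The numbers $a_v=y\ell(v)/L$ satisfy $\sum_va_v^2=y^2$ and $\max_va_v\leq y^2n^{-1/3}\to0$. So for large $n$ we have $|a_vg|\leq1/2$, and
\begin{align*}
D=\prod_{v\in\Rn}\big(1+a_vg(\xi(v))\big)
\end{align*}
is the density of a probability measure $\Q$ with respect to $\prob$. Under $\Q$ the scenery values are still independent, and $\xi(v)$ has density $1+a_vg\leq2$ with respect to the law of $\xi$. Using $(1+x)\log(1+x)=x+x^2/2+O(|x|^3)$ for the last mean, we compute
\begin{align*}
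\E_\Q T_n&=\mu yL, & \Var_\Q(T_n)&\leq2L^2,\\
\E_\Q V_n^2&=(1+o(1))n, & \Var_\Q(V_n^2)&\leq2\,\E\xi^4\,L^2=O(n^{4/3}),\\
\E_\Q\log D&=(\gamma/2+o(1))y^2, & \Var_\Q(\log D)&=O(y^2).
\end{align*}
As $y\to\infty$, Chebyshev's inequality shows that $T_n/(yL)\to\mu$, $V_n^2/n\to1$ and $y^{-2}\log D\to\gamma/2$ in $\Q$-probability. Since $\mu>1$ and $\gamma<\beta$, the event $H=\{W_n\geq y,\ \log D\leq\beta y^2/2\}$ has $\Q(H)\geq1/2$ for large $n$. Consequently
\begin{align*}
\prob(W_n\geq y)\geq\E_\Q[D^{-1}\1_H]\geq\tfrac12e^{-\beta y^2/2}.
\end{align*}
We average over the paths in $\Omega_n$, whose probability tends to $1$ by \eqref{typical}. The left side of \eqref{lower} is thus at least $-\beta/2$, and we let $\beta\downarrow1$. \qed

\section{Proof of Theorem \ref{lattice}}\label{lattice-section}
With $\kappa$ as in Lemma \ref{fixed}, set
\begin{align*}
k=\big\lceil(y_n^2/\log n)^{d/(d+2)}\big\rceil,\qquad\lambda=\kappa k^{-2/d},\qquad s_n=y_n^{2d/(d+2)}(\log n)^{2/(d+2)}.
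\end{align*}
The triple $(\lambda,k,2)$ is admissible. Since $y_n^2\gg\log n$, we have $k\to\infty$. Hence $\lambda\leq1/2$ for large $n$, and
\begin{align*}
\lambda y_n^2=(\kappa+o(1))s_n,\qquad k\log n=(1+o(1))s_n.
\end{align*}
Lemma \ref{tail} with $\delta=1/2$ gives
\begin{align*}
\limsup_{n\to\infty}s_n^{-1}\log\prob\otimes P(W_n\geq y_n)\leq-\tfrac14\min\{\kappa,1\}<0,
\end{align*}
which is the assertion of the theorem. \qed

\end{document}
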